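\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\ve{\varepsilon}
\newcommand\bN{\mathbb{N}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bP{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cV{\mathcal{V}}
\newcommand\CM{\mathcal{CM}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gb{\mathfrak{b}}
\newcommand\gc{\mathfrak{c}}
\newcommand\gd{\mathfrak{d}}
\newcommand\gog{\mathfrak{g}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gp{\mathfrak{p}}
\newcommand\gq{\mathfrak{q}}
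\newcommand\gr{\mathfrak{r}}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\N{N}

\title[Counting Weil numbers by M\"obius inversion]{Counting the Weil numbers of a fixed number field by M\"obius inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Boxall's asymptotic formula for the number of Weil numbers $\alpha$ in a fixed number field with $\alpha\overline{\alpha}\leq x$, with an explicit exponent in the error term. One M\"obius inversion reduces the problem to Weber's count of the ideals in a class. No $L$-function and no Tauberian theorem is needed. The same identity gives the continuation of the associated Dirichlet series and height zeta function to $\{\Re(s)>\frac12\}$.
\end{abstract}

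\maketitle

\section{Introduction}

\subsection{Statement of the main results}
Let $F$ be a number field. An algebraic integer $\alpha\in F$ is a \emph{Weil number} if $|\phi(\alpha)|^2$ is the same positive integer for all embeddings $\phi:F\to\bC$. We write $\alpha\overline\alpha$ for this integer, and $\cN(F,x)$ for the number of Weil numbers in $F$ with $\alpha\overline\alpha\leq x$.

Suppose that $F$ contains a CM field. Let $K$ be its largest CM subfield, $2g$ the degree of $K$, $L\subset\bC$ its Galois closure, and $\Gamma=\Gal(L/\bQ)$. A \emph{CM type} is a subset of $\Xi=\Hom(K,L)$ containing exactly one member of each pair $\{\phi,\overline\phi\}$. The group $\Gamma$ permutes the set $\CM$ of the $2^g$ CM types. Let $\rho$ be the number of orbits.

Our main purpose is to give a simpler proof of the following theorem of Boxall \cite[Theorems 1.1 and 1.5]{Box}, who obtained the error term $O(x^{1-\delta})$ with an unspecified $\delta>0$.

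\begin{theo}\label{theo:main}
There is a polynomial $P\in\bR[X]$ of degree $\rho-1$, with leading coefficient $c_F>0$, such that for every $\ve>0$
\begin{equation*}
\cN(F,x)=x\,P(\log x)+O\big(x^{1-2^{-g}+\ve}\big),\qquad x\to+\infty.
\end{equation*}
In particular, $\cN(F,x)\sim c_F\,x(\log x)^{\rho-1}$.
\end{theo}

The method also gives the results of \cite[Theorem 1.3]{Box} on zeta functions. Put $K^w=\{\alpha\in K^\times\mid\alpha\overline\alpha\in\bQ\}$. Then $K^w/\bQ^\times$ is the group of rational points of a torus in $\bP^{2g-1}_\bQ$, whose closure is a toric variety $X$. The anticanonical height $H(\alpha)$ of \cite[\S 3.7]{Box} is the square of the absolute Weil height of $(\phi(\alpha))_{\phi\in\Xi}\in\bP^{2g-1}(L)$. Put
\begin{equation*}
Z_0(s)=\sum_{\alpha\in K^w\cap\cO_K}(\alpha\overline\alpha)^{-s},\qquad
Z_h(s)=\sum_{\alpha\in K^w/\bQ^\times}H(\alpha)^{-s}.
\end{equation*}

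\begin{theo}\label{theo:zeta}
Both series converge for $\Re(s)>1$ and extend meromorphically to $\{\Re(s)>\frac12\}$. Their only pole there is $s=1$. Its order is $\rho$, which is also the rank of the group $\Cl(X_L)^\Gamma$ of invariant divisor classes. For $g\leq2$ both functions are meromorphic on $\bC$, and for $g=1$ the function $Z_0$ is holomorphic on $\bC-\{1\}$.
\end{theo}

\begin{rema}
The wording differs from that of \cite{Box} in two places. First, $X$ is singular for $g\geq3$ (see \S\ref{subsec:X}), so we write $\Cl$ for the group computed in \cite[\S 3.8]{Box} under the name $\Pic$. Secondly, for $g=1$ the function $Z_h$ need not be holomorphic on $\bC-\{1\}$. For $K=\bQ(i)$ it equals $4\zeta_K(s)/\big((1+2^{-s})\zeta(2s)\big)$, which has a pole at $\pi i/\log2$.
\end{rema}

\subsection{Strategy of the proof}
The $\Gamma$-set $\CM$ defines a product $E$ of $\rho$ number fields, and there is a natural norm $T$ from ideals of $E$ to ideals of $K$. We perform M\"obius inversion along $T$, that is, we introduce
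\begin{equation*}
\eta(\gc)=\sum_{T\gb\mid\gc}\mu(\gb).
\end{equation*}
If an unramified prime $p$ divides the integer $\gc\overline\gc$ exactly once, then exactly one prime of $E$ above $p$ occurs in this sum, and $\eta(\gc)=0$. So $\eta$ is essentially supported on squarefull numbers. For fixed $\gc$, whether $\gc\,T\gb$ is generated by a Weil number depends only on the ordinary ideal class of $\gb$. Hence $\cN(K,x)$ is a rapidly convergent combination of counts of ideals in a class.

The proof in \cite{Box} introduces a class group adapted to Weil numbers, proves it finite, and decomposes $Z_0$ according to its characters. It computes Euler factors for each splitting type and traces of Frobenius on $\CM$, compares the resulting products with Artin and Hecke $L$-functions, and concludes by bounds in vertical strips and a Tauberian theorem. Inverting on the ideals themselves makes all these steps unnecessary. The only analytic input to Theorem~\ref{theo:main} is Weber's lattice point estimate.

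\subsection{Earlier work}
The counting of Weil numbers in a fixed field was begun by Greaves and Odoni \cite{GO,Odo}. The closest work to ours is \cite{Box}, from which we keep two ideas. The first is the correspondence between the ideals $\ga$ with $\ga\overline\ga=(p)$ and the primes of degree one in reflex fields \cite[Proposition 4.9]{Box}, which has antecedents in \cite{Odo,BG}. It is our Lemma~\ref{lemm:key}, and it becomes immediate once ideals are written as functions. The second is to bound $Z_0$ from below by multiplying by fixed representatives of ideal classes \cite[Lemme 4.14]{Box}. In addition, Lemma~\ref{lemm:two} is a version for ideals of \cite[Proposition 5.1]{Box}, proved here without distinguishing Galois groups. The algebra $E$ and the map $T$ are the total reflex algebra and total reflex norm of \cite{AGHM,How}.

Manin's conjecture for toric varieties is due to Batyrev and Tschinkel \cite{BT95,BT98}, who used adelic harmonic analysis. M\"obius inversion is a standard step in the torsor approach to split toric varieties \cite{Sal,Bre}, and $\eta$ is modelled on it. For non-split tori there are newer proofs by Santens \cite{San}, using harmonic analysis on universal torsors, and by Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT}. The latter also separate one sum over ideals for each boundary divisor, but do so to compute adelic volumes, and reach rational points through automorphic characters. Akhtari, Vaaler and Widmer \cite{AVW} use the geometry of numbers for a neighbouring problem, the count of the $\alpha\in K$ with $\alpha\overline\alpha=1$ by their Weil height. We use no result from any of these papers.

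\subsection{Plan of the paper}
Classical facts are collected in \S\ref{sec:rem}, and the inversion is carried out in \S\ref{sec:inv}. Theorem~\ref{theo:main} is proved in \S\ref{subsec:main}. The rest of \S\ref{sec:asy}, together with \S\ref{sec:two} for $g\leq2$, proves Theorem~\ref{theo:zeta}.

\section{Reminders on Weil numbers and ideal classes}\label{sec:rem}

Ideals are non-zero, and integral unless called fractional. Implied constants may depend on the fields and on $\ve$.

\subsection{CM fields and Weil numbers}
Consider the $\alpha\in F$ for which there is $\overline\alpha\in F$ with $\phi(\overline\alpha)=\overline{\phi(\alpha)}$ for all $\phi$. They form a subfield with an involution whose fixed field is totally real. This subfield contains every CM subfield of $F$, so it is totally imaginary and is the largest CM subfield $K$. It also contains every Weil number, since one can take $\overline\alpha=n/\alpha$ with $n=|\phi(\alpha)|^2$. Thus the Weil numbers of $F$ are the elements of $K^w\cap\cO_K$, and $\cN(F,x)=\cN(K,x)$.

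Call an ideal $\ga$ of $K$ a \emph{Weil ideal} if $\ga\overline\ga$ is generated by a positive integer $n(\ga)$. Products and integral quotients of Weil ideals are Weil ideals. Let $\cP$ be the group of fractional ideals having a generator in $K^w$, and let $w$ be the number of roots of unity in $K$. A unit $u$ lies in $K^w$ if and only if $u\overline u=1$, which by Kronecker's theorem means that $u$ is a root of unity. So each integral ideal in $\cP$ is generated by exactly $w$ Weil numbers, and
\begin{equation}\label{eq:ideals}
\cN(F,x)=w\,\#\{\ga\in\cP\text{ integral}\mid n(\ga)\leq x\}.
\end{equation}

\subsection{Ideals in a class}
Fix an ideal class in a number field of degree $d$. We use two classical theorems, the second only for Theorem~\ref{theo:zeta}.
\begin{itemize}
\item (Weber; see \cite[VI, \S3, Theorem 3]{Lang}.) The class contains $\kappa x+O(x^{1-1/d})$ ideals of norm at most $x$, where $\kappa>0$ depends only on the field.
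\item (Hecke; see \cite[VII, \S5]{Neu}.) The sum of $(\N\gb)^{-s}$ over the ideals of the class extends holomorphically to $\bC-\{1\}$, with a simple pole at $1$.
\end{itemize}
Both remain true for ideals prime to a fixed integer $D$, by inclusion--exclusion over the primes $\gp\mid D$. This multiplies $\kappa$ by $\prod_{\gp\mid D}(1-1/\N\gp)$.

Now let $E=E_1\times\dots\times E_r$ be a product of number fields, of total degree $d$. An ideal or ideal class of $E$ is a tuple of ideals or classes of the $E_i$. The norm $\N$ and the M\"obius function $\mu$ are the products of those of the components. For a class $B$, let $N_B(x)$ be the number of ideals $\gb\in B$ prime to $D$ with $\N\gb\leq x$, and let $\zeta(B,s)$ be the corresponding Dirichlet series. It is the product of the $r$ series attached to the components of $B$. So Weber's theorem and partial summation give
\begin{equation}\label{eq:order}
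\zeta(B,\sigma)\asymp(\sigma-1)^{-r},\qquad\sigma\to1^+.
\end{equation}

\begin{lemm}\label{lemm:class}
There is a polynomial $P_B$ such that, for $0<\ve<1/d$ and all $x>0$,
\begin{equation*}
N_B(x)=xP_B(\log x)+O(x^{1-1/d+\ve}).
\end{equation*}
\end{lemm}

\begin{proof}
For $x<1$ the estimate holds with any polynomial. For $x\geq1$ we use induction on $r$ and Dirichlet's hyperbola method, the case $r=1$ being Weber's theorem. Write $E=E'\times E''$ and $B=B'\times B''$, with degrees $d'+d''=d$. Put $y=x^{d'/d}$ and $z=x^{d''/d}$, so that $yz=x$ and $y^{1/d'}=z^{1/d''}=x^{1/d}$. With $\gb'\in B'$ and $\gb''\in B''$ prime to $D$,
\begin{equation*}
N_B(x)=\sum_{\N\gb'\leq y}N_{B''}\Big(\frac{x}{\N\gb'}\Big)+\sum_{\N\gb''\leq z}N_{B'}\Big(\frac{x}{\N\gb''}\Big)-N_{B'}(y)N_{B''}(z).
\end{equation*}
Insert the estimate for $N_{B''}$ in the first sum. As $x/\N\gb'\geq z$, the errors add up to $O\big(z^{-1/d''}\sum(x/\N\gb')^{1+\ve}\big)=O(x^{1-1/d+\ve})$. The main terms give a linear combination of expressions
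\begin{equation*}
x(\log x)^i\sum_{\N\gb'\leq y}\frac{(\log\N\gb')^j}{\N\gb'}
=x(\log x)^i\big(Q_j(\log y)+O(y^{-1/d'+\ve})\big),
\end{equation*}
where the polynomials $Q_j$ come from partial summation. Since $\log y$ is a fixed multiple of $\log x$, the first sum has the required form. So has the second, by symmetry, and so has the last term, by multiplying the two estimates.
\end{proof}

\section{The reflex norm and M\"obius inversion}\label{sec:inv}

From now on $D$ is the product of the primes ramified in $L$, and $\cV$ is the set of prime ideals of $L$ not dividing $D$.

\subsection{Ideals as functions}
Let $Y$ be a finite $\Gamma$-set, with orbit representatives $y_i$ and stabilizers $\Gamma_i$. Evaluation at the $y_i$ identifies the algebra of $\Gamma$-equivariant maps $Y\to L$ with $\prod_iL^{\Gamma_i}$. To a fractional ideal $\gb=(\gb_i)$ of this algebra, prime to $D$, attach the function
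\begin{equation*}
\gb(\gamma y_i,v)=\ord_v\gamma(\gb_i\cO_L),\qquad\gamma\in\Gamma,\ v\in\cV.
\end{equation*}
The primes of $L^{\Gamma_i}$ not dividing $D$ correspond to the $\Gamma_i$-orbits in $\cV$, and are unramified in $L$. Hence \emph{the fractional ideals prime to $D$ are the finitely supported $\Gamma$-invariant functions $Y\times\cV\to\bZ$}. Products become sums, and divisibility becomes inequality. A principal ideal $(\beta)$ is the function $\ord_v\beta(y)$, and
\begin{equation}\label{eq:norm}
\ord_p\N\gb=\sum_{y\in Y}\gb(y,v)\qquad\text{for each }v\in\cV\text{ above }p.
\end{equation}

For $Y=\Xi$ the algebra is $K$, an element $\alpha$ being the map $\phi\mapsto\phi(\alpha)$. For $Y=\CM$ it is a product $E$ of $\rho$ fields, of total degree $2^g$. \emph{All ideals of $E$ below are prime to $D$.}

\subsection{The reflex norm}
For $\beta\in E^\times$ and a fractional ideal $\gb$ of $E$, put
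\begin{equation*}
(T\beta)(\phi)=\prod_{\Phi\ni\phi}\beta(\Phi),\qquad
(T\gb)(\phi,v)=\sum_{\Phi\ni\phi}\gb(\Phi,v).
\end{equation*}
The first map is equivariant and the second is invariant. So they define an element $T\beta\in K^\times$ and a fractional ideal $T\gb$ of $K$ prime to $D$. Clearly $T$ is multiplicative, and sends $(\beta)$ to $(T\beta)$ when $\beta$ is prime to $D$. Each $\Phi$ contains exactly one of $\phi$ and $\overline\phi$, so
\begin{equation*}
T\beta\cdot\overline{T\beta}=\N_{E/\bQ}\beta,\qquad T\gb\cdot\overline{T\gb}=(\N\gb).
\end{equation*}
Thus an integral ideal $\gb$ gives a Weil ideal with $n(T\gb)=\N\gb$, and $T$ sends principal fractional ideals into $\cP$. It follows that for each Weil ideal $\gc$ there is a set $\cA(\gc)$ of ideal classes of $E$, possibly empty, such that
\begin{equation}\label{eq:A}
\gc\,T\gb\in\cP\iff\text{the class of $\gb$ lies in }\cA(\gc).
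\end{equation}

\begin{lemm}\label{lemm:key}
Let $\ga$ be a Weil ideal, and let $p\nmid D$ be a prime dividing $n(\ga)$ exactly once. There is a unique ideal $\gq\neq(1)$ of $E$, of norm a power of $p$, such that $T\gq\mid\ga$. Its norm is $p$.
\end{lemm}

\begin{proof}
For $v\mid p$ we have $\ga(\phi,v)+\ga(\overline\phi,v)=1$. So $\ga(\cdot,v)$ is the indicator function of a CM type $\Phi_v$, and $\Phi_{\gamma v}=\gamma\Phi_v$. If $\gq$ is as stated, then $\N\gq\mid n(\ga)$, so $\N\gq=p$. By \eqref{eq:norm}, $\gq(\cdot,v)$ is then $1$ at one CM type and $0$ at the others, and $T\gq\mid\ga$ forces that type to be $\Phi_v$. Conversely, this function is $\Gamma$-invariant, so it defines an ideal with the required properties.
\end{proof}

\subsection{Inversion}
Let $\cS$ be the set of positive integers which no prime $p\nmid D$ divides exactly once. Each has the form $n_0a^2b^3$ with $n_0$ dividing a power of $D$. Therefore
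\begin{equation}\label{eq:S}
\sum_{n\in\cS}n^{-\sigma}<\infty\qquad\text{for }\sigma>\tfrac12.
\end{equation}
We also use the divisor bound: in $K$ or in $E$, only $O(n^\ve)$ ideals divide a given integer $n$. In what follows $\gc$ runs over the Weil ideals of $K$ and $\gb$ over the ideals of $E$.

\begin{prop}\label{prop:inv}
Put $\eta(\gc)=\sum_{T\gb\mid\gc}\mu(\gb)$. Then

\textup{(i)} $\sum_{\gc\,T\gb=\ga}\eta(\gc)=1$ for every Weil ideal $\ga$, the sum being over pairs $(\gc,\gb)$;

\textup{(ii)} $\sum_\gc|\eta(\gc)|\,n(\gc)^{-\sigma}<\infty$ for $\sigma>\frac12$.
\end{prop}

\begin{proof}
(i) The sum equals
\begin{equation*}
\sum_{T(\gb\gb')\mid\ga}\mu(\gb')=\sum_{T\gd\mid\ga}\ \sum_{\gb'\mid\gd}\mu(\gb')=1.
\end{equation*}

(ii) The sum defining $\eta(\gc)$ is the product, over the primes $p\nmid D$, of the same sums restricted to ideals of $p$-power norm. If $n(\gc)\notin\cS$, one of the factors is $1+\mu(\gq)=0$, by Lemma~\ref{lemm:key}. Moreover $\gc$ divides $n(\gc)$, and so does every $\gb$ with $T\gb\mid\gc$. Hence $\sum_{n(\gc)=n}|\eta(\gc)|$ is $O(n^\ve)$ and vanishes outside $\cS$. Now apply \eqref{eq:S}.
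\end{proof}

\section{Asymptotics and zeta functions}\label{sec:asy}

\subsection{Proof of Theorem~\ref{theo:main}}\label{subsec:main}
Insert Proposition~\ref{prop:inv}(i) in \eqref{eq:ideals} and use \eqref{eq:A}. This gives the exact formula
\begin{equation}\label{eq:N}
\cN(F,x)=w\sum_\gc\eta(\gc)\sum_{B\in\cA(\gc)}N_B\big(x/n(\gc)\big).
\end{equation}
We may assume that $\theta=1-2^{-g}+\ve$ is less than $1$. Since $\theta>\frac12$ and there are finitely many classes $B$, Lemma~\ref{lemm:class} and Proposition~\ref{prop:inv}(ii) give $\cN(F,x)=xP(\log x)+O(x^\theta)$, where
\begin{equation*}
P(t)=w\sum_\gc\frac{\eta(\gc)}{n(\gc)}\sum_{B\in\cA(\gc)}P_B\big(t-\log n(\gc)\big).
\end{equation*}
This is a polynomial whose coefficients are absolutely convergent series.

It remains to find its degree. Partial summation gives, as $\sigma\to1^+$,
\begin{equation*}
Z_0(\sigma)=\sigma\int_0^\infty P(t)e^{-(\sigma-1)t}\,dt+O(1),
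\end{equation*}
and $\int_0^\infty t^ke^{-(\sigma-1)t}\,dt=k!\,(\sigma-1)^{-k-1}$. So the following lemma shows that $P$ has degree $\rho-1$ and positive leading coefficient, and completes the proof.

\begin{lemm}\label{lemm:order}
We have $Z_0(\sigma)\asymp(\sigma-1)^{-\rho}$ as $\sigma\to1^+$.
\end{lemm}

\begin{proof}
In terms of Dirichlet series, absolutely convergent for $\Re(s)>1$, formula \eqref{eq:N} reads
\begin{equation}\label{eq:Z}
Z_0(s)=w\sum_\gc\frac{\eta(\gc)}{n(\gc)^s}\sum_{B\in\cA(\gc)}\zeta(B,s).
\end{equation}
The upper bound follows from \eqref{eq:order} and Proposition~\ref{prop:inv}(ii).

For the lower bound, let $\sum^\flat$ denote a sum over the ideals $\gb$ of squarefree norm. On these $T$ is injective, because Lemma~\ref{lemm:key} recovers the prime factors of $\gb$ from $T\gb$. Choose an ideal $\gd_j$ in each class of $E$. For each $\gb$, some $\gd_j\gb$ is principal, and then $T(\gd_j\gb)\in\cP$. Hence
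\begin{equation*}
{\sum}^\flat(\N\gb)^{-\sigma}\leq Z_0(\sigma)\sum_j(\N\gd_j)^\sigma.
\end{equation*}
Every ideal of $E$ is the product of one with norm in $\cS$ and one of squarefree norm. So \eqref{eq:order}, \eqref{eq:S} and the divisor bound give
\begin{equation*}
(\sigma-1)^{-\rho}\ll\sum_\gb(\N\gb)^{-\sigma}\leq\Big(\sum_{\N\gd\in\cS}\frac1{\N\gd}\Big){\sum}^\flat(\N\gb)^{-\sigma}\ll Z_0(\sigma).\qedhere
\end{equation*}
\end{proof}

\subsection{The functions $Z_0(s)$ and $Z_h(s)$}
In \eqref{eq:Z}, the coefficient of each $\zeta(B,s)$ is holomorphic for $\Re(s)>\frac12$. By Hecke's theorem, $Z_0$ therefore extends to this half-plane with no pole other than $s=1$. The order of that pole is $\rho$, by Lemma~\ref{lemm:order}.

For an ideal $\gm$ of $K$ dividing $D$, let $Z(\gm,s)$ be the part of $Z_0(s)$ coming from the $\alpha\in\gm$. Since $T\gb$ is prime to $D$, this is given by \eqref{eq:Z} with $\gc$ restricted to multiples of $\gm$. So it extends in the same way, with a pole of order at most $\rho$. We shall express $Z_h$ through these series.

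Regard $K$ as a subfield of $L$. For a Weil number $\alpha$, let $\gog(\alpha)$ be the ideal of $L$ generated by its conjugates. Separating the infinite and finite places in the definition of the height, we have
\begin{equation*}
H(\alpha)=\alpha\overline\alpha\,\big(\N\gog(\alpha)\big)^{-2/[L:\bQ]}.
\end{equation*}
Let $\gr_k$ be the product of the primes of $L$ dividing the integer $k$, so that $p\cO_L=\gr_p^{e_p}$. Being $\Gamma$-stable, $\gog(\alpha)$ is uniquely of the form $m\gog$, where $m$ is the largest integer dividing $\alpha$ and $\gog$ belongs to the finite set
\begin{equation*}
\cG=\Big\{\prod_{p\mid D}\gr_p^{\nu_p}\Bigm|0\leq\nu_p<e_p\Big\}.
\end{equation*}
Each element of $K^w/\bQ^\times$ is represented by exactly two Weil numbers with a given $m$, and these satisfy $m^2H(\alpha)=\alpha\overline\alpha\,(\N\gog)^{-2/[L:\bQ]}$.

Now sum over the Weil numbers with $m$ prime to $D$. Those with a given $\gog$ are the ones lying in $\gog$ but in no $\gog\gr_p$ with $p\mid D$. Inclusion--exclusion gives
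\begin{equation}\label{eq:Zh}
2\zeta_D(2s)Z_h(s)=\sum_{\gog\in\cG}(\N\gog)^{2s/[L:\bQ]}\sum_{k\mid D}\mu(k)\,Z(\gog\gr_k\cap\cO_K,s),
\end{equation}
where $\zeta_D(s)=\sum_{(m,D)=1}m^{-s}$. As $1/\zeta_D(2s)$ is holomorphic for $\Re(s)>\frac12$, the function $Z_h$ extends to this half-plane, with at most a pole of order $\rho$ at $1$. The order is exactly $\rho$, because $m^2H(\alpha)\leq\alpha\overline\alpha$ implies $2\zeta(2\sigma)Z_h(\sigma)\geq Z_0(\sigma)$.

\subsection{The rank of $\Cl(X_L)^\Gamma$}\label{subsec:X}
In the coordinates $(x_\phi)_{\phi\in\Xi}$, the variety $X_L$ is defined by the equality of the $g$ products $x_\phi x_{\overline\phi}$. It is a complete intersection, singular exactly where at least two of the pairs $(x_\phi,x_{\overline\phi})$ vanish. This locus is empty for $g\leq2$ and has codimension $3$ otherwise, so $X_L$ is normal.

The torus is the open set where the common product is non-zero. Its complement is the union of the divisors $\{x_\phi=0\text{ for all }\phi\in\Phi\}$, for $\Phi\in\CM$. If $M$ is the character group of the torus, the standard presentation of the class group of a toric variety \cite[Theorem 4.1.3]{CLS} is thus an exact sequence of $\Gamma$-modules
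\begin{equation*}
0\to M\to\bZ^{\CM}\to\Cl(X_L)\to0.
\end{equation*}
A character is a monomial of degree zero in the $x_\phi$, so its product with its complex conjugate is $1$. Hence $M^\Gamma=0$. Tensoring with $\bQ$ and taking invariants, we find that $\Cl(X_L)^\Gamma$ has rank $\rho$.

\section{The case $g\leq2$}\label{sec:two}

If $g=1$, every non-zero integer of $K$ is a Weil number. So $Z(\gm,s)$ is $w(\N\gm)^{-s}$ times the zeta function of the class of $\gm^{-1}$, and the remaining assertions of Theorem~\ref{theo:zeta} follow from Hecke's theorem and \eqref{eq:Zh}.

Let $g=2$. By \eqref{eq:Zh}, it suffices to continue each $Z(\gm,s)$ to $\bC$. The four CM types form two conjugate pairs. Let $\chi:\Gamma\to\{\pm1\}$ be the sign of the action on these two pairs. As it comes from a field of degree at most two, its values at Frobenius elements define a Dirichlet character. We denote this by $\chi$ too, and put $\chi(m)=0$ if $(m,D)>1$.

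\begin{lemm}\label{lemm:two}
If $\ga$ is a Weil ideal prime to $D$, the number of $\gb$ with $T\gb=\ga$ is $\sum_{m\mid\ga}\chi(m)$, where $m$ runs over positive integers.
\end{lemm}

\begin{proof}
By multiplicativity we may suppose that $n(\ga)$ is a power of a prime $p$. Fix $v\mid p$, with Frobenius $\gamma$. An ideal $\gb$ of $p$-power norm amounts to a $\gamma$-invariant function $\gb(\cdot,v):\CM\to\bN=\{0,1,\dots\}$. Write functions on $\CM$ as $2\times2$ matrices, with rows indexed by $\phi_1,\overline\phi_1$ and columns by $\phi_2,\overline\phi_2$. The equation $T\gb=\ga$ says that the row and column sums are the four numbers $\ga(\phi,v)$.

Let $\ell$ be the least of these, so that $p^\ell$ is the largest integer dividing $\ga$. The matrices over $\bN$ with these sums form a progression
\begin{equation*}
b_0+j\delta\quad(0\leq j\leq\ell),\qquad\delta=\begin{pmatrix}1&-1\\-1&1\end{pmatrix},
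\end{equation*}
since a row or column of sum $\ell$ can be filled freely and determines the rest. This progression is stable under $\gamma$, and $\gamma\delta=\chi(p)\delta$. So $\gamma$ fixes every term if $\chi(p)=1$, and reverses their order if $\chi(p)=-1$. In both cases the number of fixed terms is $\sum_{j=0}^\ell\chi(p)^j$.
\end{proof}

Multiplying an ideal $\ga$ by an integer $m$ prime to $D$ multiplies $n(\ga)$ by $m^2$, and affects neither membership of $\cP$ nor divisibility by $\gm$. Applying the lemma to the part of $\ga$ prime to $D$, we get
\begin{equation*}
L(\chi,2s)Z(\gm,s)=w\sum_{\ga\in\cP,\ \gm\mid\ga}\frac{1}{n(\ga)^{s}}\sum_{m\mid\ga}\chi(m)
=w\sum_B\zeta(B,s)R_B(s).
\end{equation*}
Here $R_B(s)$ is the sum of $n(\gc)^{-s}$ over the multiples $\gc$ of $\gm$ which divide a power of $D$ and satisfy $B\in\cA(\gc)$.

Write $\gc=\gm\prod_{i=1}^t\gp_i^{u_i}$, where the $\gp_i$ are the primes of $K$ dividing $D$. By \eqref{eq:A}, the set of admissible $u$ is empty or is the intersection of $\bN^t$ with a coset of a subgroup of $\bZ^t$. The generating series $\sum z^u$ of such a set is a polynomial divided by a finite product of factors $1-z^\lambda$ with $\lambda\in\bN^t-\{0\}$. Indeed, by Dickson's lemma it is the Hilbert series of a finitely generated module over a finitely generated monoid algebra (see \cite[I, \S\S2--3]{Sta}). Substituting $z_i=(\N\gp_i)^{-s/2}$ shows that $R_B$ is meromorphic on $\bC$. So are $\zeta(B,s)$ and $L(\chi,2s)$, and hence $Z(\gm,s)$. This completes the proof of Theorem~\ref{theo:zeta}.

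\end{document}
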